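# Lattice points on dilates of a fixed convex surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of integer points on $R\,\partial K$ for a fixed strictly convex body $K\subset\mathbb R^d$ and large $R$. Andrews' bound for this number is $O(R^{\beta})$, where $\beta=d(d-1)/(d+1)$, and this order is attained if $K$ may depend on $R$.

We first show that for fixed $K$ the number is $o(R^\beta)$, in every dimension and with no smoothness assumption. Thus no universal Jarník surface exists, which was known only for $d=2$. More precisely, the count exceeds $\rho R^\beta$ in at most $O(\rho^{-\kappa})$ dyadic ranges of $R$, where $\kappa$ depends only on $d$.

We then show that if $\sum c_j^{2(d+1)/(d-1)}<\infty$, a single surface can carry $c_jR_j^\beta$ points along a sequence of integer dilations $R_j$. In the plane these results answer a question of Petrov: his sufficient condition $\sum c_j<\infty$ can be weakened to $\sum c_j^6<\infty$, but not to $c_j\to0$.

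## 1. Introduction and background

### 1.1. The bounds of Jarník and Andrews

A convex body $K\subset\mathbb R^d$, $d\ge2$, is *strictly convex* if its boundary contains no segment. For such a body,

$$\#(\mathbb Z^d\cap R\,\partial K)=O(R^\beta),\qquad \beta=\frac{d(d-1)}{d+1}.\tag{1.1}$$

This is due to Jarník (1926) for $d=2$ and to Andrews (1963) in general. The bound is uniform over bodies in the unit ball, and as a uniform bound it is sharp; see Jarník (1926) and Bárány and Larman (1998). Bárány (2008) surveys the subject.

The extremal bodies change with $R$. Vershik, and Deshouillers and Grekos, asked whether there is a *universal Jarník curve*, that is, one curve attaining the order $R^{2/3}$ along an infinite sequence of dilations. Plagne (1999) constructed curves that come close and conjectured that a universal curve exists. Petrov (2006) disproved this by showing that every fixed curve gives $o(R^{2/3})$. His proof is planar. It uses the affine length of inscribed polygons and the distribution of pairs of integer vectors with a given determinant.

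Less is known for $d\ge3$; the sharpness of (1.1) there is raised, for example, by Iosevich and Taylor (2011). Cairo and Zhang (2025) extended Plagne's result to all dimensions, so the exponent $\beta$ cannot be lowered even for a fixed $C^2$ hypersurface. Petrov (2007) proved that the count is $O(R^{d-2})$ along *some* sequence of integers $R$, which leaves open whether (1.1) is attained along another. Power savings are known under additional smoothness. See Swinnerton-Dyer (1974) and Bombieri and Pila (1989) for curves, and Müller (1999) for smooth bodies of positive curvature.

### 1.2. How often can the bound be approached?

Petrov (2006, Theorem 2) also proved a partial converse to his result. If $\sum c_j<\infty$ and $\mathcal M\subset\mathbb N$ is infinite, then some strictly convex curve has at least $c_jR_j^{2/3}$ integer points on its dilates by an increasing sequence $R_j\in\mathcal M$. In Section 4 of the arXiv version he suggested that summability can be weakened, possibly to the necessary condition $c_j\to0$.

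Here we prove that no universal surface exists in any dimension, and we show that the correct condition on $(c_j)$ lies between two power summability conditions.

Section 2 contains the statements: definitions in Section 2.1, upper bounds in Section 2.2, lower bounds in Section 2.3, and a conjecture about the exact exponent in Section 2.4. The proofs are collected in Section 3.

## 2. Main results

### 2.1. Definitions

For $R\ge1$, an *$R$-grid* is the image of $R^{-1}\mathbb Z^d$ under an isometry of $\mathbb R^d$. For a compact convex set $K$ with set of extreme points $\operatorname{ext}K$, let

$$N(K,R)=\max\{\#(\Lambda\cap\operatorname{ext}K):\ \Lambda\text{ is an }R\text{-grid}\}.$$

If $K$ is strictly convex, then $\#(\mathbb Z^d\cap R\,\partial K)\le N(K,R)$. Also $N(\lambda K,R)=N(K,\lambda R)$ for $\lambda\ge1$.

### 2.2. Upper bounds

**Theorem 2.1.** *For every compact convex set $K\subset\mathbb R^d$, $d\ge2$, we have $N(K,R)=o(R^\beta)$ as $R\to\infty$.*

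This follows from a quantitative statement, which is new for $d=2$ as well.

**Theorem 2.2.** *There are constants $C$ and $\kappa$, depending only on $d$, such that for every compact convex subset $K$ of the unit ball and every $\rho\in(0,1)$,*

$$\#\{j\ge0:\ N(K,R)\ge\rho R^\beta\text{ for some }R\in[2^j,2^{j+1})\}\le C\rho^{-\kappa}.$$

**Corollary 2.3.** *Let $K$ be compact and convex, and let $R_1\ge1$ and $R_{j+1}\ge2R_j$. Then*

$$\sum_j\bigl(R_j^{-\beta}N(K,R_j)\bigr)^p<\infty\tag{2.1}$$

*for every $p>\kappa$.*

In particular, $c_j\to0$ is not sufficient in Petrov's converse. It fails for $c_j=1/\log(j+1)$ when $\mathcal M$ is the set of powers of $2$.

**Remark 2.4.** Andrews' bound depends only on the covolume of the lattice, whereas Theorem 2.1 also depends on its shape. The lattice $q^{-1}\mathbb Z^{d-1}\times q^{-2}\mathbb Z$ has covolume $R^{-d}$ with $R=q^{(d+1)/d}$. For every integer $q$ it has at least $q^{d-1}=R^\beta$ points on the graph of $|x|^2$ over $[0,1]^{d-1}$.

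### 2.3. Lower bounds

Put $p_d=2(d+1)/(d-1)$, so that $p_2=6$.

**Theorem 2.5.** *Let $c_j>0$ satisfy $\sum c_j^{p_d}<\infty$, and let $\mathcal M\subset[1,\infty)$ be unbounded. There are a strictly convex body $K$ and numbers $R_j\in\mathcal M$ with $R_{j+1}\ge2R_j$ such that*

$$\#(\mathbb Z^d\cap R_j\,\partial K)\ge c_jR_j^\beta\qquad\text{for all }j.$$

*The points can be taken on the dilates of a part of $\partial K$ that is the graph of a uniformly convex $C^{1,1}$ function. If $\sum c_j^{p_d/2}<\infty$, this function can be taken to be $C^2$.*

**Remark 2.6.** No rate holds in Theorem 2.1 for all large $R$. Given $\psi(R)\to0$, choose integers $n_1<n_2<\cdots$ with $\psi\le2^{-j}$ on $[n_j,\infty)$. Theorem 2.5 with $c_j=2^{-j}$ and $\mathcal M=\{n_j\}$ then gives at least $\psi(R_j)R_j^\beta$ points for every $j$.

### 2.4. A conjecture about the summability exponent

Let $p^*(d)$ be the infimum of those $p$ for which (2.1) always holds. Corollary 2.3 and Theorem 2.5 give

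$$\frac{2(d+1)}{d-1}\le p^*(d)<\infty .$$

We do not determine $p^*(d)$, and we have not optimized $\kappa$.

We conjecture that $p^*(d)=p_d$, for the following heuristic reason. Changing the Hessian by $\eta$ on a cell of side $r$ sweeps out a volume of order $\eta r^{d+1}$. If the grid behaved like a random set, catching one point per cell would require $\eta r^{d+1}R^d\gtrsim1$. With $\rho R^\beta$ cells this means $\eta^2\gtrsim\rho^{p_d}$, and the squares $\eta^2$ add over separated scales.

## 3. Proofs

Write $m=d-1$, $L=\sqrt m$ and

$$s=R^{-d/(d+1)},\qquad\text{so that}\qquad s^{m+2}=R^{-d},\quad s^{-m}=R^\beta .$$

Points of $\mathbb R^d$ are written $v=(x_v,y_v)\in\mathbb R^m\times\mathbb R$. Lebesgue measure is $|\cdot|$, and matrices carry the Frobenius norm. A family is *$r$-separated* if distinct members are at distance at least $r$. Positive constants $c,C$ and implied constants depend only on $d$.

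### 3.1. Preliminaries: four lemmas

In Lemmas 3.1 and 3.2, $f:\mathbb R^m\to\mathbb R$ is convex and $L$-Lipschitz, with $f(0)=0$. A subset $V$ of an $R$-grid is *admissible* if it lies on the graph of $f$ over the closed unit ball and no point of $V$ is in the convex hull of the others. For each $v\in V$ we fix a subgradient $t_v\in\partial f(x_v)$.

The first lemma extracts a subset that is separated both in position and in slope. It uses the caps cut off at single vertices, a device from proofs of Andrews' theorem; compare Reisner, Schütt and Werner (2001) and Bárány (2008).

**Lemma 3.1.** *There are $a,\rho_0>0$, depending only on $d$, with the following property. If $\rho\le\rho_0$ and $V$ is admissible with $\#V\ge\rho s^{-m}$, then some $V'\subset V$ has $\#V'\ge\rho^as^{-m}$, and both $(x_v)_{v\in V'}$ and $(t_v)_{v\in V'}$ are $s$-separated.*

*Proof.* Every point of $\mathbb R^d$ is within $\sqrt d/2$ of the grid. We can therefore choose a set $W$ of $m+1$ grid points, of norm at most $C$, with two properties. Their projections span a simplex $D\supset B(0,3)$, and their heights exceed $\max_Df$.

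Let $g:D\to\mathbb R$ describe the lower boundary of $\operatorname{conv}(V\cup W)$. Then $f\le g\le C$, and $g(x_u)=y_u$ for $u\in V\cup W$. Each affine piece of $g$ passes through some $v\in V$ and is at most $C$ on $B(x_v,2)$, so its slope is at most $C$. Extend $g$ to $\mathbb R^m$ as the maximum of its pieces. The positive measure $\mu=\Delta g$ satisfies $\mu(D)\le C$.

*Disjoint caps.* Fix $v\in V$, and consider a lower facet of $\operatorname{conv}((V\cup W)\setminus\{v\})$ lying over $x_v$. It gives an affine function $\ell_v$ with $\ell_v(x_u)\le y_u$ for all $u\ne v$. Equality holds at $m+1$ points whose projections span an $m$-simplex $\Sigma_v\ni x_v$.

Put $h_v=\ell_v(x_v)-y_v$. Convexity of $f$ gives $h_v\ge0$. Equality would place $v$ in the convex hull of other points of $V$, so $h_v>0$. The $m+1$ points and $v$ thus span a grid simplex, whose volume $h_v|\Sigma_v|/d$ is at least $R^{-d}/d!$. Define

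$$\omega_v=\{x\in D:\ \ell_v(x)-g(x)>h_v/2\}.$$

The function $\ell_v-g$ is concave, is nonnegative on $\Sigma_v$, and equals $h_v$ at $x_v$. Hence $\omega_v$ is convex, $|\omega_v|\ge2^{-m}|\Sigma_v|$, and

$$h_v|\omega_v|\ge cs^{m+2}.\tag{3.1}$$

If $(x,g(x))=\sum\lambda_uu$ is a convex combination of $V\cup W$, then $\ell_v(x)-g(x)\le\lambda_vh_v$. So $x\in\omega_v$ forces $\lambda_v>1/2$, and the sets $\omega_v$ are pairwise disjoint. Since $\lambda_v=0$ when $x\in\partial D$, they stay away from $\partial D$.

*Shape of the caps.* Let $w_v$ be the minimal width of $\omega_v$, and let $\psi=(\ell_v-g-h_v/2)_+$. Integration by parts, the Poincaré inequality in a slab, and concavity give

$$\frac{h_v}2\,\mu(\omega_v)\ge\int\psi\,d\mu=\int|\nabla\psi|^2\ge w_v^{-2}\int\psi^2\ge c\,\frac{h_v^2|\omega_v|}{w_v^2}.$$

By (3.1), $\mu(\omega_v)\ge cs^{m+2}/w_v^2$.

Set $A=\rho^{-2}$. By disjointness, at most $Cs^{-m}/A$ points have $|\omega_v|>As^m$ or $w_v<s/A$. Discard them. For small $\rho_0$, at least $\rho s^{-m}/2$ points remain. John's ellipsoid theorem gives $|\omega_v|\ge cw_v^{m-1}\operatorname{diam}\omega_v$. Together with (3.1), this shows that the remaining points satisfy

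$$|\omega_v|\ge c(s/A)^m,\qquad\operatorname{diam}\omega_v\le CA^ms,\qquad h_v\ge cs^2/A.\tag{3.2}$$

For $u\in V\cup W$ with $u\neq v$, we have $x_u\notin\omega_v$. Concavity of $\ell_v-g$ on the segment $[x_v,x_u]$ therefore yields

$$y_u-y_v-\nabla\ell_v\cdot(x_u-x_v)\ge\frac{h_v}{2\operatorname{diam}\omega_v}\,|x_u-x_v|.$$

It follows that

$$\partial g(x_v)\text{ contains a ball of radius }cs/A^{m+1}.\tag{3.3}$$

*Separation.* By (3.2) and disjointness, a ball of radius $s$ contains at most $CA^{m(m+1)}$ of the remaining $x_v$. A greedy choice leaves at least $\rho^{a_1}s^{-m}$ points with $s$-separated $x_v$, where $a_1$ depends only on $d$.

For $v$ among these points, the radial derivative of $g$ along the ray from $x_v$ in direction $e$ is at least $\max_{t\in\partial g(x_v)}t\cdot e$. The divergence theorem gives

$$\mu(B(x_v,s/2))\ge cs^{m-1}\operatorname{diam}\partial g(x_v).$$

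These open balls are disjoint. Hence at least half of the points have $\operatorname{diam}\partial g(x_v)\le\rho^{-a_1-1}s$, and we keep only those.

Since $g\ge f$ on $D$ with equality at $x_v$, we have $t_v\in\partial g(x_v)$. Subdifferentials at distinct points have disjoint interiors. By (3.3), a ball of radius $s$ therefore contains at most $\rho^{-C}$ of the $t_v$. A second greedy choice gives $V'$. $\square$

We next parametrize the graph of $\partial f$ as in Minty (1962). The following facts are from Moreau (1965). For each $z$ there is a unique $x=P(z)$ with $z-x\in\partial f(x)$. The function

$$F(z)=f(P(z))+\tfrac12|z-P(z)|^2$$

is $C^1$, with $\nabla F(z)=z-P(z)$. Both $F$ and $|z|^2/2-F$ are convex. In particular, $P$ is $1$-Lipschitz, and $DP$ is symmetric with $0\le DP\le I$ almost everywhere.

This parametrization is a known route to Alexandrov's differentiability theorem; see Alberti and Ambrosio (1999). We need a quantitative version, in the manner of Dorronsoro (1985).

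**Lemma 3.2.** *There are numbers $e_k\ge0$, depending only on $f$, with $\sum_{k\ge0}e_k\le C$ and the following property. Let $0<\eta\le1\le M\le1/s$, and define $k$ by $\eta s/2<2^{-k}\le\eta s$. In any $s$-separated subset of the closed ball $B(0,L+1)$, all but*

$$C(M/\eta)^{3m+4}e_k\,s^{-m}$$

*points $z$ admit a symmetric matrix $J$, with $0\le J\le I$, such that*

$$|P(z+h)-P(z)-Jh|\le C\eta s\qquad\text{for }|h|\le Ms.\tag{3.4}$$

*Proof.* Let $\tilde P$ be the product of $P$ with a fixed smooth cutoff equal to $1$ on $B(0,L+4)$. Since $|P(z)|\le|z|+L$, the map $\tilde P$ is $C$-Lipschitz. Fix a smooth probability density $\zeta$ supported in the unit ball. For $\sigma=2^{-k}$ put

$$P_k=\tilde P*\sigma^{-m}\zeta(\cdot/\sigma),\qquad G_k=\sigma D^2P_k,\qquad e_k=\int|G_k|^2 .$$

We have $\sum_k|2^{-k}\xi|^2|\hat\zeta(2^{-k}\xi)|^2\le C$ for all $\xi$. Plancherel's theorem therefore gives $\sum e_k\le C\int|D\tilde P|^2\le C$. Also $|DG_k|\le C/\sigma$.

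Let $\tau=(\eta/M)^2$. If $|G_k|>\tau$ somewhere in $B(z,Ms)$, then

$$\int_{B(z,2Ms)}|G_k|^2\ge c\tau^{m+2}\sigma^m.$$

These balls overlap at most $CM^m$ times. So this happens for at most $CM^m\tau^{-m-2}\sigma^{-m}e_k$ points, which is the stated number.

For the other points take $J=DP_k(z)$, an average of $DP$. On $B(z,Ms)$, the first order Taylor remainder of $P_k$ is at most $C\tau(Ms)^2/\sigma\le C\eta s$, and $|P-P_k|\le\sigma\le\eta s$. This proves (3.4). $\square$

The third lemma says that short grid vectors are rarely almost tangent. It is the step that fails in Remark 2.4.

**Lemma 3.3.** *Let $0<\varepsilon\le1\le A$ and $R\ge(2A)^3$, and let $\Lambda$ be an $R$-grid. An $s$-separated set of vectors $t$ with $|t|\le L$ has at most $CA\varepsilon^ms^{-m}$ members for which some nonzero $\xi=(\xi',\xi_d)\in\Lambda-\Lambda$ satisfies*

$$|\xi'|\le\varepsilon s,\qquad|\xi_d-t\cdot\xi'|\le As^2.\tag{3.5}$$

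*Proof.* Since $s^2R\le R^{-1/3}$, we have $As^2\le1/(2R)\le|\xi|/2$. Thus (3.5) implies $|\xi|\le2(1+L)|\xi'|\le C\varepsilon s$.

For fixed $\xi$, the vector $t$ lies in a slab of width $2As^2/|\xi'|\ge s$. This leaves at most $CAs^{2-m}/|\xi|$ possibilities for $t$. Finally,

$$\sum_{0<|\xi|\le C\varepsilon s}|\xi|^{-1}\le CR^d(\varepsilon s)^m=C\varepsilon^ms^{-2}.\qquad\square$$

The last lemma produces a vector as in (3.5) from many lattice points near a paraboloid. It is an instance of the determinant method of Swinnerton-Dyer (1974) and Bombieri and Pila (1989).

We use the Remez inequality of Brudnyi and Ganzburg (1973). If $B\subset\mathbb R^m$ is a convex body, $E\subset B$ has positive measure, and $p$ is a polynomial of degree at most $k$, then

$$\sup_B|p|\le(4m|B|/|E|)^k\sup_E|p|.$$

**Lemma 3.4.** *There are $b\ge1$ and $C_1\ge2$, depending only on $d$, with the following property. Let $0<\theta\le1$, $M\ge C_1\theta^{-4}$ and $0<\delta\le M^{-b}$. Let $q(X)=\frac12X\cdot HX$, where $H$ is symmetric with eigenvalues in $[1/M,M]$. Suppose that a lattice $\Gamma\subset\mathbb R^d$ of covolume $1$ contains a set $S$ of at least $\theta M^m$ points $(X,Y)$ with*

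$$|X|\le M,\qquad|Y-q(X)|\le\delta,$$

*whose $X$-coordinates are $1$-separated. Then $\Gamma$ contains a nonzero vector $(X,Y)$ with $|X|\le\delta M^b$ and $|Y|\le M^b$.*

*Proof.* The exponents $C$ below do not depend on $b$, which is chosen large at the end. Write $\|\cdot\|$ for the Euclidean norm of the coefficients of a polynomial.

Let $p(X)$ have degree at most $4$, and let $B=B(0,2M)$. The balls of radius $1/2$ about the $X$-coordinates of $S$ fill at least a fraction $4^{-m}\theta$ of $B$. Moreover $\sup_B|\nabla p|\le CM^{-1}\sup_B|p|$. The Remez inequality gives

$$\sup_B|p|\le C\theta^{-4}\Bigl(\max_S|p|+M^{-1}\sup_B|p|\Bigr).$$

For large $C_1$ the last term is absorbed, and we obtain

$$\max_S|p|\ge M^{-C}\|p\|.\tag{3.6}$$

Let $\mathcal Q$ be the span of all monomials in $(X,Y)$ of degree at most $2$ other than $Y$, and let $n=\dim\mathcal Q$. For $\Pi=\Pi_0(X)+Y\,\alpha\cdot X+\gamma Y^2\in\mathcal Q$ we have

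$$\Pi(X,q(X))=\Pi_0(X)+q(X)\,\alpha\cdot X+\gamma q(X)^2.$$

The first term has degree at most $2$, and the other two are homogeneous of degrees $3$ and $4$. Since $q(X)\ge|X|^2/(2M)$, this polynomial has norm at least $M^{-C}\|\Pi\|$. On $S$ it differs from $\Pi$ by at most $\delta M^C\|\Pi\|$. For large $b$, (3.6) therefore gives

$$\max_S|\Pi|\ge M^{-C}\|\Pi\|\qquad(\Pi\in\mathcal Q).\tag{3.7}$$

Attach to each point of $S$ the row of values of the $n$ monomials of $\mathcal Q$. By (3.7), every proper subspace of $\mathbb R^n$ is at distance at least $M^{-C}$ from some row. Choosing rows successively, we find $u_1,\dots,u_n\in S$ whose rows have determinant at least $M^{-C}$ in absolute value. The same argument, with (3.6) applied to linear forms, gives points $v_i=(X_i,Y_i)\in S$, $1\le i\le m$, such that

$$|\det(X_1,\dots,X_m)|\ge M^{-C}.$$

Let $\Psi(u)$ be the determinant formed by the values of all $n+1$ monomials of degree at most $2$ at $u_1,\dots,u_n,u$. This polynomial vanishes at each $u_i$. Its coefficient $\lambda$ of $Y$ is, up to sign, the determinant of the chosen rows, so $M^{-C}\le|\lambda|\le M^C$.

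A linear substitution of determinant $\pm1$ acts with determinant $\pm1$ on the polynomials of degree at most $2$. We may therefore compute $\Psi$, up to sign, in coordinates given by a basis of $\Gamma$. This shows that $\Psi(\Gamma)\subset\mathbb Z$.

The polynomial $\Psi-\lambda(Y-q(X))$ belongs to $\mathcal Q$ and is at most $|\lambda|\delta$ in absolute value at each $u_i$. By Cramer's rule its norm is at most $\delta M^C$. Thus the Hessian of $\Psi$ is

$$G=-\lambda\begin{pmatrix}H&0\\0&0\end{pmatrix}+O(\delta M^C).$$

For $u,v\in\Gamma$ we have $u\cdot Gv=\Psi(u+v)-\Psi(u)-\Psi(v)+\Psi(0)\in\mathbb Z$. So $G$ maps $\Gamma$ into its dual lattice $\Gamma^*$.

Define $w$ by $w\cdot\xi=\det(Gv_1,\dots,Gv_m,\xi)$ for all $\xi$. Since $\Gamma^*$ has covolume $1$, this is an integer for every $\xi\in\Gamma^*$, and hence $w\in\Gamma$. On the other hand,

$$w=\bigl(0,\ \pm\lambda^m\det H\,\det(X_1,\dots,X_m)\bigr)+O(\delta M^C).$$

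The last coordinate of the main term has absolute value between $M^{-C}$ and $M^C$. For large $b$, the vector $w$ is nonzero and satisfies the required bounds. $\square$

### 3.2. Proofs for the upper bounds

*Proof of Theorem 2.2.* We may assume that $K$ is nonempty. Each extreme point of $K$ has an outer normal. Sort the extreme points into $2d$ classes by the index and sign of a coordinate of this normal with largest absolute value.

After a signed permutation of coordinates, the points of one class have normals $(t,-1)$ with $|t|\le L$. They then lie on the graph of

$$f=\sup\{\ell:\ \ell\text{ affine},\ |\nabla\ell|\le L,\ \ell(x)\le y\text{ for all }(x,y)\in K\}.$$

This function is convex, $L$-Lipschitz and independent of $R$. A vertical translation makes $f(0)=0$.

Call $R$ *$\rho$-rich* if some $R$-grid contains an admissible set of at least $\rho s^{-m}$ points. It suffices to show, for small $\rho$, that the $\rho$-rich numbers meet at most $C\rho^{-\kappa}$ dyadic intervals. With $a$ and $b$ from Lemmas 3.1 and 3.4, put

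$$\theta=\rho^{a+1},\quad M=\theta^{-5},\quad A=M^b,\quad\varepsilon=M^{-b-1},\quad\delta=M^{-2b-1},\quad\eta=\delta M^{-2}.$$

All of these are fixed powers of $\rho$. Let $R\ge(2A)^3$ be $\rho$-rich, with grid $\Lambda$. Then $Ms\le1$. With $k$ as in Lemma 3.2, we claim that

$$e_k\ge\theta(\eta/M)^{3m+4}=:\rho^\kappa.\tag{3.8}$$

Suppose that (3.8) fails.

*Finding a dense cell.* Take $V'$ from Lemma 3.1 and put $z_v=x_v+t_v$. Then $|z_v|\le L+1$. Since $P(z_v)=x_v$ and $P$ is $1$-Lipschitz, the $z_v$ are $s$-separated.

By Lemma 3.2, (3.4) fails for at most $C\theta s^{-m}$ of the $z_v$. By Lemma 3.3, (3.5) has a nonzero solution for at most $CM^{-1}s^{-m}$ of the $t_v$. Remove both kinds of points. At least $\rho^as^{-m}/2$ points remain.

Cover $B(0,L+1)$ by at most $C(Ms)^{-m}$ sets of diameter at most $Ms$. One of them contains $z_u$ for at least $c\rho^aM^m\ge\theta M^m$ remaining points $u$. Fix one of these points, $v$.

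*Rescaling.* The affine map

$$X=\frac{x-x_v}s,\qquad Y=\frac{y-y_v-t_v\cdot(x-x_v)}{s^2}$$

sends $\Lambda$ to a lattice $\Gamma$ of covolume $1$. It sends the graph of $f$ to the graph of a convex function $\tilde f$ with $\tilde f(0)=0$ and $0\in\partial\tilde f(0)$. Let $S$ be the image of the chosen points $u$, and put

$$T_u=(t_u-t_v)/s,\qquad Z_u=X_u+T_u.$$

Let $P_v$ and $F_v$ be the maps $P$ and $F$ associated with $\tilde f$. By (3.4),

$$P_v(Z)=\frac{P(z_v+sZ)-x_v}s=JZ+O(\eta)\qquad(|Z|\le M).$$

In particular,

$$|Z_u|\le M,\qquad X_u=JZ_u+O(\eta),\qquad T_u=(I-J)Z_u+O(\eta).$$

*The points lie near a nondegenerate paraboloid.* Let $\gamma$ be the least eigenvalue of $J$. The $X_u$ are $1$-separated, and they lie in $B(0,M)$ and in a slab of width $2\gamma M+O(\eta)$. Hence $\theta M^m\le C(\gamma M+1)M^{m-1}$, and so $\gamma\ge c\theta$.

The $T_u$ are also $1$-separated, so the same argument gives $I-J\ge c\theta I$. Therefore $H=J^{-1}-I$ has its eigenvalues in $[c\theta,C/\theta]\subset[1/M,M]$.

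Since $F_v(0)=0$ and $\nabla F_v(Z)=Z-P_v(Z)$, we have $F_v(Z)=\frac12Z\cdot(I-J)Z+O(\eta M)$ for $|Z|\le M$. Using $HJ=I-J$, we obtain

$$Y_u=F_v(Z_u)-\tfrac12|T_u|^2=\tfrac12Z_u\cdot J(I-J)Z_u+O(\eta M)=\tfrac12X_u\cdot HX_u+O(\eta M).$$

For small $\rho$ the error is at most $\delta$.

Lemma 3.4 now gives a nonzero $(X,Y)\in\Gamma$ with $|X|\le\varepsilon$ and $|Y|\le A$. The vector

$$\xi=(sX,\ s^2Y+s\,t_v\cdot X)\in\Lambda-\Lambda$$

solves (3.5) for $t=t_v$. But all such $v$ were removed. This contradiction proves (3.8).

*Counting scales.* Since $\sum e_k\le C$, at most $C\rho^{-\kappa}$ indices $k$ satisfy (3.8). For fixed $\rho$, the index $k$ determines $s$ within a factor $2$, and hence $R$ within a factor $4$. So each $k$ accounts for at most three dyadic intervals. The numbers $R<(2A)^3$ account for $O(\log(1/\rho))$ more. $\square$

*Proof of Theorem 2.1 and Corollary 2.3.* By scaling we may assume that $K$ lies in the unit ball. For each $\rho$, Theorem 2.2 shows that the set of $R$ with $N(K,R)\ge\rho R^\beta$ is bounded. This is Theorem 2.1.

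A dyadic interval contains at most one $R_j$. So for each $i\ge1$, at most $C2^{i\kappa}$ of the numbers $R_j^{-\beta}N(K,R_j)$ exceed $2^{-i}$. Summing over $i$ proves (2.1) for $p>\kappa$. $\square$

### 3.3. Proofs for the lower bounds

We deform a paraboloid locally, one scale at a time. Let $U=(0,1)^m$. Let $\mathcal F$ be the class of smooth functions $f$ on $\mathbb R^m$ that equal $|x|^2/2$ outside $U$ and satisfy $|D^2f-I|\le1/2$ everywhere. Put

$$\mathcal E(f)=\int|D^2f-I|^2 .$$

**Lemma 3.5.** *There are $c_0,C_0,\rho_1>0$, depending only on $d$, with the following property. Let $f\in\mathcal F$ with $\mathcal E(f)\le1/256$, and let $E\subset U$ be finite. Let $0<\rho\le\rho_1$ and $\eta=\rho^{(m+2)/m}$. For every sufficiently large $R$ there is $g\in C_c^\infty(U\setminus E)$ such that*

$$f+g\in\mathcal F,\qquad|g|\le2/R,\qquad|D^2g|\le C_0\eta,\qquad\mathcal E(f+g)\le\mathcal E(f)+2C_0^2\eta^2,$$

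*and the graph of $f+g$ over $U$ contains at least $c_0\rho R^\beta$ points of $R^{-1}\mathbb Z^d$.*

*Proof.* Put $r=\rho^{-1/m}s$ and $h=\eta r^2$. Then

$$hr^m=R^{-d},\qquad r^{-m}=\rho R^\beta .$$

As $R\to\infty$ we have $rR\to\infty$, $hR\to0$ and $r/R=o(h)$.

By Chebyshev's inequality, the open set $G=\{x\in U\setminus E:|D^2f-I|<1/8\}$ has measure at least $3/4$. Fix $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ on an open set $G'$ of measure at least $2/3$.

Tile $\mathbb R^m$ by cubes of side $r$, and keep the cubes $Q$ contained in $G'$. For large $R$ their total measure is at least $1/2$. Let $\mathcal A$ be the set of points of $R^{-1}\mathbb Z^m$ lying in the concentric cubes of side $r/2$. Then $cR^m\le\#\mathcal A\le CR^m$.

*Many cubes contain a nearby lattice point.* Choose $\tau$ uniformly at random in $[0,1/R)$. Call $x\in\mathcal A$ a *hit* if $f(x)+\tau$ is within $h$ of $R^{-1}\mathbb Z$. This event has probability $2hR$. If $n_Q$ is the number of hits in $Q$, then

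$$\mathbb E\sum_Qn_Q\ge chR^d=cr^{-m}.$$

Distinct points $x$ and $x+w$ of one cube can both be hits only if

$$|f(x+w)-f(x)-y|\le2h\qquad\text{for some }y\in R^{-1}\mathbb Z.\tag{3.9}$$

There are at most $C(rR)^m$ choices of $w$. Since $|\nabla f|\le C$ on $U$, each $w$ allows at most $C|w|R$ choices of $y$.

Fix $w$ and $y$, and put $\Phi(x)=f(x+w)-f(x)$. We have $|\nabla\Phi|\le2|w|\le Cr$. So for large $R$, $|\Phi-y|\le3h$ on the cube of side $1/R$ centered at any solution of (3.9). The derivative of $\Phi$ in the direction $w/|w|$ is at least $|w|/2$. Hence the union of these small cubes has measure at most $Ch/|w|$, and there are at most $CR^mh/|w|$ solutions $x$.

In total, at most $C(rR)^mR^dh=CR^m$ pairs satisfy (3.9). Including the diagonal pairs, we get

$$\mathbb E\sum_Qn_Q^2\le2hR\cdot CR^m\le Cr^{-m}.$$

By the Cauchy–Schwarz inequality, the expected number of cubes with $n_Q>0$ is at least $c_0r^{-m}$. Fix a value of $\tau$ for which there are this many. In each such cube choose a hit $x_Q$, and a number $a_Q$ with $|a_Q|\le h$ and $f(x_Q)+\tau+a_Q\in R^{-1}\mathbb Z$.

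*The deformation.* Fix $\psi\in C_c^\infty(B(0,1/5))$ with $0\le\psi\le1$ and $\psi(0)=1$. Define

$$g(x)=\tau\chi(x)+\sum_Qa_Q\,\psi\bigl((x-x_Q)/r\bigr).$$

Each term of the sum is supported in its own cube. Thus the graph of $f+g$ has a point of $R^{-1}\mathbb Z^d$ over every $x_Q$.

For large $R$ we have $|g|\le2/R$ and

$$|D^2g|\le R^{-1}\sup|D^2\chi|+Ch/r^2\le C_0\eta.$$

Since $g$ is supported in $G$, we have $f+g\in\mathcal F$ provided that $C_0\eta\le3/8$. This holds for small $\rho_1$.

Finally, two integrations by parts give

$$\mathcal E(f+g)=\mathcal E(f)+2\int g\,\Delta^2f+\int|D^2g|^2 .$$

The middle term tends to $0$ as $R\to\infty$, and the last term is at most $C_0^2\eta^2$. $\square$

*Proof of Theorem 2.5.* For $\lambda\ge1$ put $\rho_j=c_j/(c_0\lambda^\beta)$ and $\eta_j=\rho_j^{(m+2)/m}$, so that $\eta_j^2=\rho_j^{p_d}$. Choose $\lambda$ so large that all $\rho_j\le\rho_1$ and $2C_0^2\sum\eta_j^2\le1/256$.

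Start with $f_0=|x|^2/2$. At step $j$, apply Lemma 3.5 to $f_{j-1}$ and $\rho_j$, where $E$ consists of the projections of all lattice points selected earlier. Take $R=\lambda R_j$, with $R_j\in\mathcal M$ sufficiently large and at least twice the previous value. This gives $f_j=f_{j-1}+g_j\in\mathcal F$. The choice of $\lambda$ keeps $\mathcal E(f_j)\le1/256$, so the construction continues.

Since $|g_j|\le2/R_j$, the functions $f_j$ converge uniformly to a function $f$. Both $f-|x|^2/4$ and $3|x|^2/4-f$ are convex, so $f$ is uniformly convex and $C^{1,1}$. If $\sum c_j^{p_d/2}<\infty$, then $\sum\eta_j<\infty$ and the convergence is in $C^2$.

Later steps do not move the selected points. Hence, for every $j$, the graph of $f$ over $U$ contains at least

$$c_0\rho_j(\lambda R_j)^\beta=c_jR_j^\beta$$

points of $(\lambda R_j)^{-1}\mathbb Z^d$. For large $T$, this graph lies in the boundary of the strictly convex body

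$$K_0=\{(x,y):\ f(x)\le y\le T-|x|^2\}.$$

The body $K=\lambda K_0$ has the required properties. $\square$
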